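\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\title{On the sublinear rigidity of generic Heintze groups of Carnot type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Pallier asked whether two sublinearly bi-Lipschitz equivalent purely real Heintze groups become isomorphic when their derivations are replaced by their semisimple parts. We show that the answer is positive when one of the groups is of Carnot type and satisfies a finiteness condition on its relations. The condition holds for generic Carnot groups of every step, in a wide range of the number of relations. For these groups, every sublinear self-equivalence is sublinearly close to an affine map. The same method extends Pansu's isomorphism theorem, for these groups, to bi-H\"older maps with exponent close to one.
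\end{abstract}
\begin{quote}
\footnotesize{\textbf{Keywords}: sublinear bi-Lipschitz equivalence, Heintze group, Carnot group, relation module, H\"older equivalence}
\end{quote}
\begin{quote}
\footnotesize{\textbf{MSC 2020}: 20F67, 20F69, 30L10, 53C17}
\end{quote}

\section{Introduction}

Every connected homogeneous manifold of negative curvature is isometric to a Heintze group \cite{Hei}, that is, to an extension $S=N\rtimes_\beta\R$ of $\R$ by a simply connected nilpotent Lie group on which the flow $e^{t\beta}$ is expanding. The group is purely real if $\beta$ has real spectrum. In that case, replacing $\beta$ by its semisimple part gives a second Heintze group $S_\infty$. When $N$ is a Carnot group and $\beta$ generates its dilations, $S$ is of Carnot type and we denote it by $X_N$.

A sublinear bi-Lipschitz equivalence, or SBE, is defined like a quasi-isometry, except that the additive error may grow sublinearly with the distance to a base point. Cornulier introduced these maps and proved that $S$ and $S_\infty$ are always SBE \cite{Cor11,Cor19}. Pallier asked about the converse \cite[Introduction]{Pal2}:
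\begin{quote}
\emph{If two purely real Heintze groups $S$ and $S'$ are SBE, are $S_\infty$ and $S'_\infty$ isomorphic?}
\end{quote}
He showed that this is so when both nilradicals are abelian \cite{Pal2}, and when both groups are rank one symmetric spaces \cite{Pal1}. He also determined the Lie groups that are SBE to a real hyperbolic space or to the complex hyperbolic plane \cite{Pal3}.

In this note we consider groups of Carnot type. For quasi-isometries this is the classical case, settled by Pansu by differentiating the boundary map \cite{Pan}. The boundary map of an SBE is only quasisymmetric up to subpolynomial errors, and it lacks the analytic properties that this argument needs \cite{Pal2}. The main invariants known to survive are the dimension of the boundary, its conformal dimension, and the foliations detected by functions of bounded $p$-variation \cite{Pal2}. For $X_N$ these depend only on the dimensions of the layers of $N$.

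Here is an example. The free Lie algebra on two generators has dimension $6$ in degree $5$. Choose a $3$-dimensional space of relations in this degree, and kill all higher degrees. We get a Carnot group whose layers have dimensions $2,1,2,3,3$. Up to isomorphism these groups depend on at least six parameters, and the invariants above take the same value on all of them. Our results show that, outside a proper algebraic set of parameters, the corresponding Heintze groups are SBE only if they are isomorphic.

To state the results, let $\n$ be the Lie algebra of a Carnot group $N$ and let $V$ be its first layer. Let $\f=\bigoplus_j\f_j$ be the free Lie algebra on $V$, and write $\n=\f/\ii$. For $k\geq2$, let $\ii_{(k)}$ be the ideal generated by the elements of $\ii$ of degree at most $k$. Then
$$M_k(N)=\ii\big/\big(\ii_{(k)}+[\ii,\ii]\big)$$
is a graded $\n$-module, concentrated in degrees at least $k+1$. We consider the following condition.
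\begin{enumerate}[label=(F),leftmargin=1.2cm]
\item For some $k\geq 2$, the module $M_k(N)$ is finite-dimensional, and no nonzero element of $V$ annihilates it.
\end{enumerate}

\begin{theorem}\label{main}
Let $N$ be a Carnot group satisfying \emph{(F)}.
\begin{enumerate}[label=(\roman*)]
\item Every SBE from $X_N$ to itself is sublinearly close to an automorphism followed by a left translation, and its boundary map fixes the point $\infty$.
\item A purely real Heintze group $S$ is SBE to $X_N$ if, and only if, $S_\infty$ is isomorphic to $X_N$.
\end{enumerate}
\end{theorem}

Nothing is assumed about $S$ in (ii). So Pallier's question has a positive answer as soon as one of $S_\infty$, $S'_\infty$ is such a group $X_N$. Part (i) also gives the following.

\begin{corollary}\label{nogroup}
If $N$ satisfies \emph{(F)}, no finitely generated group is SBE to $X_N$.
\end{corollary}

Our second result says that (F) is generic.

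\begin{theorem}\label{generic}
Let $m=\dim V\geq2$ and $2\leq k\leq s$, and suppose that
$$q\geq 2m-2\qquad\text{and}\qquad (q+m-1)\,m^{s+2-k}<\dim\f_{s+2}.$$
Then, for all $(a_1,\ldots,a_q)$ in a nonempty Zariski open subset of $(\f_k)^q$, the Carnot group with Lie algebra $\f/\langle a_1,\ldots,a_q,\f_{s+1}\rangle$ satisfies \emph{(F)} with this value of $k$.
\end{theorem}

The example above is the case $m=2$, $k=s=5$, $q=3$, since $\dim\f_7=18$. In step two the range is $2m-2\leq q<(m-1)(m-3)/4$. In general $\dim\f_j\sim m^j/j$ as $m\to\infty$. So for $k=s$ and large $m$, the theorem covers a proportion close to $s/(s+2)$ of all possible values of $q$.

We do not answer Pallier's question in full. Condition (F) fails, for instance, for free nilpotent groups and Heisenberg groups, and we say nothing about generic groups with $q$ outside the stated range.

The proof of Theorem \ref{main} does not differentiate the boundary map. We show that it can still pull back closed $2$-forms of weight larger than $k$. Under (F) these forms make up a finite-dimensional space, dual to $M_k(N)$, so the boundary map induces a linear automorphism of $M_k(N)$. Comparing growth rates on balls shows that this automorphism respects the grading seen from every point of $N$, and this determines the map.

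Several ingredients have precedents. Pulling back forms to prove rigidity is the method of Kleiner, M\"uller and Xie for Sobolev maps \cite{KMX}. The use of cochains for H\"older maps goes back to Gromov \cite{Gro}; see also \cite{BKP}. The link between weights of $2$-forms and degrees of relations is found in Rumin's work \cite{Rum}. Our linear map should be compared with the lifts to central extensions studied in \cite{HHI,Cui}.

The method is local, and it also applies to Gromov's H\"older equivalence problem \cite{Gro} between two Carnot groups.

\begin{theorem}\label{holder}
Let $N$ and $N'$ satisfy \emph{(F)} with the same $k$, and let $w_*$ be the largest degree occurring in $M_k(N)$ or $M_k(N')$. Let $\phi$ be a homeomorphism between nonempty open subsets of $N$ and $N'$. If $\phi$ and $\phi^{-1}$ are $\alpha$-H\"older with $\alpha>1-1/w_*$, then $\phi$ is locally bi-Lipschitz, and $N$ and $N'$ are isomorphic.
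\end{theorem}

\section{Preliminaries on Heintze groups and their sublinear equivalences}

Let $N$ be a Carnot group with Lie algebra $\n=V_1\oplus\cdots\oplus V_s$, dilations $\delta_t$ and homogeneous dimension $Q$. Elements of $\n$ are viewed as left-invariant vector fields. We fix an orthonormal basis $X_1,\ldots,X_m$ of $V=V_1$. We write $\varrho$ for the Carnot-Carath\'eodory distance, $B(x,r)$ for its closed balls, and $\pi:N\to V$ for the abelianization map. Haar measure is normalized by $|B(x,r)|=r^Q$, and $\Av_B$ denotes the mean over $B$. An affine map of $N$ is a graded automorphism followed by a left translation.

\begin{lemma}\label{curves}
Let $\gamma,\gamma'$ be $\alpha$-H\"older curves in $(N,\varrho)$, with $\alpha>1/2$. If $\gamma(0)=\gamma'(0)$ and $\pi\gamma=\pi\gamma'$, then $\gamma=\gamma'$.
\end{lemma}
\begin{proof}
Suppose that the curves agree modulo the layers of degree at least $j$, where $j\geq2$. Modulo the layers of degree larger than $j$ we have $\gamma'=\gamma\exp z$, with $z(t)\in V_j$ central. The $V_j$-components of $\log(\gamma(t)^{-1}\gamma(t'))$ and $\log(\gamma'(t)^{-1}\gamma'(t'))$ are $O(|t-t'|^{j\alpha})$, and they differ by $z(t')-z(t)$. Since $j\alpha>1$, $z$ vanishes. We conclude by induction on $j$.
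\end{proof}

We write $X_N=N\times(0,\infty)$, with product $(x,r)(x',r')=(x\,\delta_rx',rr')$ and base point $(e,1)$. Choose a left-invariant metric for which the curves $t\mapsto(x,e^t)$ have unit speed and are orthogonal to the orbits of $N$. Then $X_N$ is Gromov hyperbolic, its boundary is $N\cup\{\infty\}$, and we have the standard estimate
\begin{equation}\label{dist}
d\big((x,r),(x',r')\big)=2\log\frac{\varrho(x,x')+r+r'}{\sqrt{rr'}}+O(1).
\end{equation}
In particular, visual metrics are locally comparable to powers of $\varrho$ on $N$. In any pointed space, $|a|$ denotes the distance from $a$ to the base point. By (\ref{dist}),
$$|(x,r)|\leq3\log\kappa(x,r)+O(1),\qquad\text{where }\ \kappa(x,r)=2+\varrho(e,x)+r+1/r.$$

In a proper geodesic hyperbolic space, we call $c$ a $D$-center of a triple of distinct boundary points if their three Gromov products at $c$ are at most $D$. A $D$-center and a $D'$-center of the same triple are at distance $O(D+D'+1)$. Put $\varrho(x,\infty)=\infty$. By (\ref{dist}) there is a constant $D_0$ such that
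\begin{equation}\label{center}
(x,r)\text{ is a $D_0$-center of }(x,y,p)\quad\text{if }\ r\leq\varrho(x,y)\leq5r\ \text{ and }\ \varrho(x,p)\geq10r.
\end{equation}

A map $F:Y\to Y'$ is an SBE if there are $L\geq1$ and a nondecreasing function $v(t)=o(t)$ such that
$$L^{-1}d(a,b)-v(|a|+|b|)\leq d(Fa,Fb)\leq L\,d(a,b)+v(|a|+|b|)$$
for all $a,b\in Y$, and $d(a',F(Y))\leq v(|a'|)$ for all $a'\in Y'$. Two maps $F,F'$ are sublinearly close if $d(Fa,F'a)=o(|a|)$. SBEs can be composed, and they are invertible up to sublinear closeness.

\medskip
\noindent We will rely on the following results from the literature.
\begin{enumerate}[label={(Fact \arabic*)},leftmargin=2cm]
\item A purely real Heintze group $S$ is SBE to $S_\infty$ \cite[Theorem 1.2]{Cor11}.
\item An SBE between proper geodesic hyperbolic spaces extends, functorially and continuously at infinity, to a bi-H\"older homeomorphism of the boundaries. Hyperbolicity is an SBE invariant of compactly generated locally compact groups \cite{Cor19}.
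\item In a geodesic hyperbolic space, an $(L,A)$-quasi-geodesic stays within $C(A+1)$ of a geodesic joining its endpoints, where $C$ depends only on $L$ and on the space \cite{GS}.
\item On every ball $B=B(x,r)$ of $N$ we have $\Av_B|u-\Av_Bu|\leq Cr\sum_i\Av_B|X_iu|$ \cite{Jer}.
\end{enumerate}

\section{Distortion of balls}

The first lemma is a form of the sublinear Morse property of \cite{Pal1}. We include a proof of the exact statement that we need.

\begin{lemma}\label{morse}
Let $F$ be an SBE between proper geodesic hyperbolic spaces, with boundary map $\phi$. For all $\eps,D>0$ there is $C$ such that $F$ sends every $D$-center $c$ of a triple to an $(\eps|c|+C)$-center of the image triple.
\end{lemma}
\begin{proof}
Moving $c$ by a bounded amount moves $Fc$ by $o(|c|)+O(1)$. So it is enough to bound $(\phi\xi^+|\phi\xi^-)_{Fc}$ when $c=\gamma(0)$ lies on a geodesic line $\gamma$ with endpoints $\xi^\pm$.

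Let $\eps$ be small, and put $R=|c|+R_\eps$ with $R_\eps$ large. For every $j\geq0$, the restriction of $F\gamma$ to $[-2^jR,2^jR]$ is an $(L,\eps2^jR)$-quasi-geodesic. Put $a_j^\pm=F\gamma(\pm2^jR)$. By (Fact 3), there is $C_1$, independent of $\eps$, such that
$$(a_0^+|a_0^-)_{Fc}\leq C_1\eps R,\qquad (a_j^\pm|a_{j+1}^\pm)_{Fc}\geq \frac{2^jR}{L}-C_1\eps2^jR\geq\frac{2^jR}{2L}.$$
For a small $\eps_0>0$ depending only on the space, $e^{-\eps_0(\cdot|\cdot)}$ satisfies the triangle inequality along arbitrary chains, up to a fixed factor. Since $a_j^\pm\to\phi\xi^\pm$, this gives $(a_0^\pm|\phi\xi^\pm)_{Fc}\geq R/2L-O(1)$. This is much larger than $C_1\eps R$, so hyperbolicity gives $(\phi\xi^+|\phi\xi^-)_{Fc}\leq C_1\eps R+O(1)$.
\end{proof}

Now let $F$ be an SBE from $X_N$ to itself, with boundary map $\phi$, and put $p=\phi^{-1}(\infty)$. For $x\in N$ and $r<\varrho(x,p)$, define
$$\ell(x,r)=\max\{\varrho(\phi x,\phi y):y\in B(x,r)\}.$$

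\begin{lemma}\label{round}
For every $\eps>0$ there is $C$ with the following properties, where $\kappa=\kappa(x,r)$.
\begin{enumerate}[label=(\roman*)]
\item If $\varrho(x,p)\geq10r$ and $r\leq\varrho(x,y)\leq5r$, then $F(x,r)$ is within $\eps|(x,r)|+C$ of the point $(\phi x,\varrho(\phi x,\phi y))$.
\item If $\varrho(x,p)\geq10r$ and $\varrho(x,y)=r$, then $\ell(x,5r)\leq C\kappa^\eps\varrho(\phi x,\phi y)$.
\item If $\varrho(x,p)\geq20r$, $0<t\leq r$ and $1\leq j\leq Q$, then
$$\Av_{B(x,2r)}\ell(\cdot,t)^j\leq C\kappa^\eps\,(t/r)^{j-\eps}\,\ell(x,4r)^j.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{morse}, applying (\ref{center}) to the triples $(x,y,p)$ and $(\phi x,\phi y,\infty)$.

The map $\phi$ is open, and $\varrho(\phi x,\cdot)$ has no local maximum. So $\ell(x,5r)=\varrho(\phi x,\phi y')$ for some $y'$ with $\varrho(x,y')=5r$. Applying (i) to $y$ and to $y'$ gives (ii).

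Let $y\in B(x,2r)$. Balls are connected, so (ii) shows that $\phi B(y,t)$ contains a ball of radius $\ell(y,t)/(C\kappa(y,t)^{\eps/Q})$. Since $\kappa(y,t)\leq3\kappa r/t$, we get
$$\ell(y,t)^Q\leq C(\kappa r/t)^\eps\,|\phi B(y,t)|.$$
By Fubini's theorem,
$$\int_{B(x,2r)}|\phi B(y,t)|\,dy\leq t^Q\,|\phi B(x,3r)|\leq t^Q\ell(x,4r)^Q.$$
This proves (iii) for $j=Q$. Jensen's inequality gives the other cases.
\end{proof}

\section{Holonomy of almost closed cochains}

In this section $M=M_k(N)$ is finite-dimensional and nonzero. Since $\ii$ is generated in degrees at most $s+1$, we have $k\leq s$, and therefore $3\leq k+1\leq Q$. We fix a norm on $M$.

The Carnot group $\hat N$ with Lie algebra $\f/(\ii_{(k)}+[\ii,\ii])$ is an extension of $N$ by the abelian group $M$. The dilations act on $M$, and $N$ acts on it by conjugation. We denote the latter action by $\Ad$.

A graded linear section of the Lie algebras gives a smooth section $\varsigma:N\to\hat N$ that commutes with dilations. Define $b(g,h)\in M$ by $\varsigma(g)\varsigma(h)=\exp(b(g,h))\,\varsigma(gh)$, and put
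$$\theta(x,y)=b(x,x^{-1}y).$$
For functions $\psi$ of one variable and $\Theta$ of two variables, we write
$$\Delta\psi(x,y)=\psi(y)-\psi(x),\qquad\Delta\Theta(x,y,z)=\Theta(y,z)-\Theta(x,z)+\Theta(x,y).$$

\begin{lemma}\label{model}
If $x,y,z\in B(x_0,t)$ have mutual distances at most $t'$, then
$$\big|\delta_t^{-1}\Ad_{x_0}^{-1}\Delta\theta(x,y,z)\big|\leq C\,(t'/t)^{k+1}.$$
\end{lemma}
\begin{proof}
Associativity in $\hat N$ gives $\Delta\theta(x,y,z)=\Ad_xb(x^{-1}y,y^{-1}z)$. We also have $b(\delta_tg,\delta_th)=\delta_tb(g,h)$. So we may assume that $x_0=e$, $t=1$ and $t'\leq2$. The estimate then follows because $M$ lies in degrees at least $k+1$.
\end{proof}

Let $E$ be a finite-dimensional normed space, and let $\eta=(\eta_1,\ldots,\eta_m)$ be a tuple of $E$-valued distributions on an open set $U\subset N$. Write $\bar a$ for the image in $\n$ of $a\in\f$. Since $\f$ is free, there is a unique linear map $D_\eta$ from $\f$ to distributions such that
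$$D_\eta X_i=\eta_i,\qquad D_\eta[a,a']=\bar a\,D_\eta a'-\bar a'\,D_\eta a.$$
This is the Lie algebra version of the Fox derivative. For $a\in\f_j$ we have $D_\eta a=\sum_iP_i\eta_i$, where the $P_i$ are left-invariant operators, homogeneous of degree $j-1$.

\begin{lemma}\label{fox}
\begin{enumerate}[label=(\roman*)]
\item $D_\eta$ vanishes on $\ii$ if, and only if, locally $\eta_i=X_i\Psi$ for some distribution $\Psi$.
\item Suppose that $\eta_i=\omega(X_i)$ for a smooth $1$-form $\omega$, and let $a\in\ii\cap\f_j$. Then $D_\eta a$ is a sum of fixed left-invariant operators applied to functions $\dd\omega(Y,Y')$, with $Y\in V_i$, $Y'\in V_{i'}$ and $i+i'\leq j$.
\item Suppose that $U$ is connected and that $D_\eta$ vanishes on $\ii\cap\f_j$ for all $j\leq k$. Then $D_\eta|_\ii$ factors through $M$, and there is a unique linear map $T:M\to E$ such that $D_\eta\mu$ is the function $x\mapsto T\Ad_x\mu$, for every $\mu\in M$.
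\item If $\eta_i(x)=\frac{d}{dt}\big|_{t=0}\theta(x,xe^{tX_i})$, then (iii) applies and $T$ is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\eta_i=X_i\Psi$, then $D_\eta a=\bar a\Psi$. Conversely, if $D_\eta$ vanishes on $\ii$, it descends to $\n$ and defines a closed $1$-form with distributional coefficients. Such a form is locally exact.

(ii) Put $R(a)=D_\eta a-\omega(\bar a)$. Then $R$ vanishes on $V$, and
$$R[a,a']=\bar aR(a')-\bar a'R(a)+\dd\omega(\bar a,\bar a').$$
The claim follows by induction on the degree.

(iii) For $a'\in\ii$ we have $D_\eta[a,a']=\bar aD_\eta a'$. So $D_\eta$ vanishes on $[\ii,\ii]$ and on $\ii_{(k)}$, and it induces a morphism of $\n$-modules defined on $M$. View this morphism as a distribution $\sigma$ with values in $\mathrm{Hom}(M,E)$. Then $Y\sigma=\sigma\circ\ad Y$ for all $Y\in\n$. So all derivatives of $\sigma(x)\Ad_x^{-1}$ vanish, and it is a constant $T$.

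(iv) Write the points of $\hat N$ as $\exp(\nu)\varsigma(x)$, with $\nu\in M$. The left-invariant field of $\hat N$ defined by $X_i$ is $X_i+\eta_i\partial_\nu$. Hence the one defined by $a\in\f$ is $\bar a+(D_\eta a)\partial_\nu$. The one defined by $\mu\in M$ is $(\Ad_x\mu)\partial_\nu$.
\end{proof}

Let $\Theta:U\times U\to E$ be continuous. We put
$$\Omega(x,r)=\max\{|\Delta\Theta(y_0,y_1,y_2)|:y_0,y_1,y_2\in B(x,r)\}.$$
We say that $\Theta$ is \emph{almost closed} if, for some $\tau>k$, the integral of $\Omega(\cdot,r)$ over each compact subset of $U$ is $O(r^\tau)$ as $r\to0$. When $B(x,4r)\subset U$ we define
$$\E(x,r)=\Omega(x,4r)+r\int_0^r\Av_{B(x,2r)}\Omega(\cdot,t)\,\frac{dt}{t^2},\qquad\mathcal{S}(x,r)=\sum_{j\geq0}\E(x,2^{-j}r).$$
By Lemma \ref{model}, $\theta$ is almost closed, and for it $\E(x,r)=O(r^{k+1})$ locally uniformly. The next lemma is the main analytic step.

\begin{lemma}\label{holonomy}
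To each almost closed $\Theta$ on a connected open set $U$ one can attach a linear map $T_\Theta:M\to E$, its holonomy. It is linear in $\Theta$, it is compatible with restriction to open subsets and with linear maps of $E$, and it has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $T_\theta$ is the identity.
\item $T_\Theta=0$ if $\Theta=\Delta\psi+\Xi$, where $\psi$ is continuous and the integral of $x\mapsto\max_{B(x,r)^2}|\Xi|$ over each compact set is $o(r)$.
\item $\|T_\Theta\Ad_x\delta_r\|\leq C\,\E(x,r)$ whenever $B(x,4r)\subset U$. The constant $C$ does not depend on $\Theta$, on $U$, or on the norm of $E$.
\item Suppose that $T_\Theta=0$, and that $\mathcal{S}(x,r)\to0$ locally uniformly as $r\to0$. Then near each point of $U$ there is a continuous function $\psi$ such that
$$|\Theta(x,y)-\Delta\psi(x,y)|\leq C\big(\mathcal{S}(x,r)+\mathcal{S}(y,r)\big)$$
whenever $r$ is small and $\varrho(x,y)\leq r$.
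\end{enumerate}
\end{lemma}
\begin{proof}
Fix a smooth function $\chi\geq0$ of integral one supported in $B(e,1)$, and put $K_y(x,r)=r^{-Q}\chi(\delta_{1/r}(y^{-1}x))$. Let $\dd$ be the exterior derivative in the variables $(x,r)$. On the set $\{(x,r):B(x,r)\subset U\}$ we define a smooth $1$-form $\omega$ and, for $x_0\in U$, a smooth function $G_{x_0}$:
$$\omega=\iint\Theta(y,z)\,K_y\,\dd K_z\;dy\,dz,\qquad G_{x_0}=\int\Theta(x_0,z)\,K_z\;dz.$$
Since $\int K_y\,dy=1$ and $\int\dd K_y\,dy=0$, we have
\begin{align}
\dd\omega&=\iiint\Delta\Theta(y_0,y,z)\,K_{y_0}\,\dd K_y\wedge\dd K_z\;dy_0\,dy\,dz,\notag\\
\omega-\dd G_{x_0}&=\iint\Delta\Theta(x_0,y,z)\,K_y\,\dd K_z\;dy\,dz.\label{gauge}
\end{align}
Moreover, $\int|\partial_rK_y|\,dy\leq C/r$, and $\int|YK_y|\,dy\leq Cr^{-i}$ for fixed $Y\in V_i$. So for $Y\in V_i$ and $Y'\in V_{i'}$,
\begin{equation}\label{curvature}
|\dd\omega(Y,Y')|\leq Cr^{-i-i'}\Omega(x,r),\qquad|\dd\omega(\partial_r,X_j)|\leq Cr^{-2}\Omega(x,r).
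\end{equation}

\emph{Construction of $T_\Theta$.} Put
$$\omega^r_i=\omega(X_i)(\cdot,r),\qquad e_i^r=\int_0^r\dd\omega(\partial_r,X_i)(\cdot,t)\,dt,\qquad\eta^r_i=\omega_i^r-e_i^r.$$
By (\ref{curvature}), the integral converges in $L^1_{\rm loc}$, and $e^r\to0$ in $L^1_{\rm loc}$ as $r\to0$. Since $\dd\omega(\partial_r,X_i)=\partial_r\,\omega(X_i)-X_i\,\omega(\partial_r)$, we have
\begin{equation}\label{exact}
\eta^r_i-\eta^{r'}_i=X_i\int_{r'}^r\omega(\partial_r)(\cdot,t)\,dt.
\end{equation}
By Lemma \ref{fox}(i), for $a\in\ii$ the distribution $D_{\eta^r}a$ does not depend on $r$. It therefore defines a distribution $\sigma(a)$ on all of $U$, and
\begin{equation}\label{limit}
\sigma(a)=\lim_{r\to0}D_{\omega^r}a.
\end{equation}
If $a$ has degree at most $k$, this limit is zero by Lemma \ref{fox}(ii) and (\ref{curvature}), because $\tau>k$. By Lemma \ref{fox}(iii), applied locally, $\sigma$ factors through $M$ and $\sigma(\mu)(x)=T_\Theta\Ad_x\mu$ for a unique $T_\Theta$. Linearity and the compatibilities are clear from (\ref{limit}).

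\emph{Proof of (a).} Let $\Theta=\theta$. Then $G_{x_0}(\cdot,r)$ is a mollification of the smooth function $\theta(x_0,\cdot)$. By (\ref{gauge}) with $x_0=x$, the tuple $\omega^r$ converges locally uniformly to the tuple of Lemma \ref{fox}(iv).

\emph{Proof of (b).} The contribution of $\Delta\psi$ to $\omega$ is exact. The contribution of $\Xi$ to $\omega^r$ tends to zero in $L^1_{\rm loc}$. So the limit (\ref{limit}) vanishes.

\emph{Proof of (c).} On $B(x,2r)$, put $\zeta_i=\eta_i^r-X_iG_x(\cdot,r)$. By (\ref{gauge}) and (\ref{curvature}),
\begin{equation}\label{zeta}
\Av_{B(x,2r)}|\zeta_i|\leq C\,\E(x,r)/r.
\end{equation}
Let $\mu\in M$ be represented by a fixed $a\in\ii\cap\f_w$. Then $\sigma(\mu)=D_\zeta a=\sum_iP_i\zeta_i$, with $P_i$ homogeneous of degree $w-1$.

The matrix coefficients of $\Ad$ span a finite-dimensional, dilation-invariant space of polynomials. Fix a test function $\varphi$, supported in $B(e,1)$, such that $\int\varphi P=P(e)$ for every $P$ in this space. Pairing $\sigma(\mu)$ with $y\mapsto r^{-Q}\varphi(\delta_{1/r}(x^{-1}y))$ gives $T_\Theta\Ad_x\mu$. Integrating by parts and using (\ref{zeta}), we get $|T_\Theta\Ad_x\mu|\leq Cr^{-w}\E(x,r)$. Letting $\mu$ run through a homogeneous basis proves (c).

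\emph{Proof of (d).} We work near a given point, and fix a small $r_0$. By Lemma \ref{fox}(i), $\eta^{r_0}_i=X_i\Psi_0$ for a distribution $\Psi_0$. It is locally integrable: convolution on the left commutes with the $X_i$, so by (Fact 4) the mollifications of $\Psi_0$ converge in $L^1_{\rm loc}$. Put
$$\Psi(\cdot,r)=\Psi_0+\int_{r_0}^r\omega(\partial_r)(\cdot,t)\,dt,\qquad\psi_r(x)=\Av_{B(x,r)}(\Psi-G_x)(\cdot,r).$$
Each $\psi_r$ is continuous. By (\ref{exact}), $X_i(\Psi-G_x)(\cdot,r)=\zeta_i$. By (\ref{zeta}) and (Fact 4), the means of $(\Psi-G_x)(\cdot,r)$ over any two balls of radius at least $r/2$ contained in $B(x,2r)$ differ by at most $C\E(x,r)$.

By (\ref{gauge}), $|\partial_r(\Psi-G_x)|\leq C\Omega(x,4r)/r$ on $B(x,2r)\times[r/2,r]$. Hence
$$|\psi_r(x)-\psi_{r'}(x)|\leq C\E(x,r)\qquad\text{for } r/2\leq r'\leq r.$$
So $\psi_r$ converges locally uniformly to a continuous function $\psi$, and $|\psi(x)-\psi_r(x)|\leq C\mathcal{S}(x,r)$.

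Finally, let $y\in B(x,r)$. Then $G_x-G_y-\Theta(x,y)=-\int\Delta\Theta(x,y,z)K_z\,dz$, and this is at most $\Omega(x,4r)$ in norm on $B(y,r)\times\{r\}$. Comparing the means over $B(x,r)$ and $B(y,r)$ gives
$$|\psi_r(y)-\psi_r(x)-\Theta(x,y)|\leq C\E(x,r).$$
Together with the bound on $\psi-\psi_r$, this proves (d).
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $N$ satisfy (F), and put $M=M_k(N)$. Let $F$ be an SBE from $X_N$ to itself. We keep the notation $\phi$, $p$, $\ell$ of Section 3. On the connected open set $U=N\setminus\{p\}$ we consider
$$\Theta(x,y)=\theta(\phi x,\phi y).$$

\begin{lemma}\label{estimate}
The function $\Theta$ is almost closed. Let $T$ be its holonomy, and put $T_x=\Ad_{\phi x}^{-1}\,T\Ad_x$. For every $\eps>0$ there is $C$ such that
\begin{equation}\label{star}
\big\|\delta_{\ell(x,4r)}^{-1}\,T_x\,\delta_r\big\|\leq C\kappa(x,r)^\eps\qquad\text{whenever }\varrho(x,p)\geq20r.
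\end{equation}
\end{lemma}
\begin{proof}
Write $\ell=\ell(x,4r)$, and measure the values of $\Theta$ with the norm $\mu\mapsto|\delta_\ell^{-1}\Ad_{\phi x}^{-1}\mu|$. By Lemma \ref{model}, we have $\Omega(x,4r)\leq C$, and $\Omega(y,t)\leq C(\ell(y,t)/\ell)^{k+1}$ for $y\in B(x,2r)$ and $t\leq r$. Since $k+1\leq Q$, Lemma \ref{round}(iii) gives
$$\Av_{B(x,2r)}\Omega(\cdot,t)\leq C\kappa(x,r)^\eps\,(t/r)^{k+1-\eps}.$$
So $\Theta$ is almost closed, and in this norm
\begin{equation}\label{Ebound}
\E(x,r)\leq C\kappa(x,r)^\eps.
\end{equation}
Now apply Lemma \ref{holonomy}(c).
\end{proof}

\begin{lemma}\label{invertible}
The map $T$ is invertible.
\end{lemma}
\begin{proof}
We work in a small neighborhood of a point of $U$, where $\kappa(x,r)\leq C/r$ for small $r$. By (Fact 2), there is $a\in(0,1]$ such that $\ell(x,4r)+r\leq Cr^a$.

In the fixed norm of $M$, (\ref{Ebound}) reads $\E(x,r)\leq Cr^{-\eps}\ell(x,4r)^3$, because $M$ lies in degrees at least $3$. The function $\Theta-T\theta$ has zero holonomy by Lemma \ref{holonomy}(a). Taking $\eps=a/2$, we find that it satisfies
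$$\E(x,r)\leq Cr^{a/2}\big(\ell(x,4r)+r\big)^2,\qquad\text{hence}\qquad\mathcal{S}(x,r)\leq C\big(\ell(x,4r)+r\big)^2.$$
Let $r=\varrho(x,y)$ and $r'=\varrho(\phi x,\phi y)$. By Lemma \ref{round}(ii),
$$\big(\ell(x,5r)+r\big)^2\leq Cr^{-a/2}(r+r')^2\leq C(r+r')^{3/2}.$$
Since $\ell(y,4r)\leq2\ell(x,5r)$, Lemma \ref{holonomy}(d) gives a continuous $\psi$ with
$$\theta(\phi x,\phi y)=T\theta(x,y)+\Delta\psi(x,y)+O\big((r+r')^{3/2}\big).$$
The same argument applies to $\phi^{-1}$ near the image point. It gives $T'$ and $\psi'$ with
$$\theta(x,y)=T'\theta(\phi x,\phi y)+\Delta\psi'(\phi x,\phi y)+O\big((r+r')^{3/2}\big).$$
Substituting the first relation into the second, we obtain
$$(1-T'T)\,\theta=\Delta(T'\psi+\psi'\circ\phi)+\Xi,\qquad\max_{B(x,t)^2}|\Xi|\leq C\big(t+\ell(x,t)\big)^{3/2}.$$
By Lemma \ref{round}(iii), the last expression has integral $O(t^{3/2-\eps})=o(t)$ over compact sets. Parts (a) and (b) of Lemma \ref{holonomy} now give $1-T'T=0$.
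\end{proof}

\begin{lemma}\label{graded}
The map $\phi$ fixes $\infty$, and it is locally $\alpha$-H\"older on $N$ for every $\alpha<1$. For every $x\in N$, the map $T_x$ preserves the grading of $M$.
\end{lemma}
\begin{proof}
The action $\Ad$ is unipotent, so $\det T_x=\det T\neq0$. Also, $\det\delta_t=t^W$ on $M$ for some $W>0$. Taking determinants in (\ref{star}), we get for every $\eps>0$
\begin{equation}\label{lower}
r\leq C\kappa(x,r)^\eps\,\ell(x,4r)\qquad\text{whenever }\varrho(x,p)\geq20r.
\end{equation}
Suppose that $p\neq\infty$. Let $x\to\infty$ and take $r=\varrho(x,p)/20$. Then $\kappa(x,r)\leq Cr$, so $\ell(x,4r)\to\infty$ by (\ref{lower}). But the sets $\phi B(x,4r)$ converge to the point $\phi(\infty)$ of $N$. This contradiction shows that $p=\infty$.

Now let $x$ range over a compact set, and let $y\in N$ be any other point. Put $r=\varrho(x,y)$ and $r'=\varrho(\phi x,\phi y)$. Apply (\ref{lower}) and Lemma \ref{round}(ii) to $\phi^{-1}$, at the point $\phi x$ and with radius $r'$. We get $r'\leq C(r'+1/r')^\eps\,r$ for every $\eps>0$. It follows that, for every $\eps>0$ and all $r>0$,
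$$\ell(x,4r)\leq Cr\,(r+1/r)^\eps.$$
This proves the H\"older property. By (\ref{star}), it also shows that the block of $T_x$ from degree $w$ to degree $w'$ has norm at most $Cr^{w'-w}(r+1/r)^\eps$, for all $r>0$ and every $\eps>0$. If $w'>w$ let $r\to0$, and if $w'<w$ let $r\to\infty$. In both cases the block vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Composing $F$ with a left translation, we may assume that $\phi(e)=e$. Then $T=T_e$ preserves the grading, and
$$T\Ad_x=\Ad_{\phi x}T_x.$$
The operator $\Ad_x$ is the sum of the identity, of $\ad\pi(x)$, and of terms that raise the degree by at least two. Comparing the parts that preserve the degree gives $T_x=T$. Comparing the parts that raise it by one gives
$$\ad\pi(\phi x)=T\circ\ad\pi(x)\circ T^{-1}.$$
By (F), $\ad:V\to\mathrm{End}(M)$ is injective. So $\pi\circ\phi=A\circ\pi$ for a linear map $A:V\to V$.

By Lemmas \ref{graded} and \ref{curves}, $\phi(xe^{tX})=\phi(x)e^{tAX}$ for all $x\in N$ and $X\in V$. The elements $e^{tX}$ generate $N$, so $\phi$ is a homomorphism. It is therefore a graded automorphism, and in particular it is bi-Lipschitz. By Lemma \ref{round}(i), $F$ is sublinearly close to $(x,r)\mapsto(\phi x,r)$, which is an automorphism of $X_N$.
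\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
One implication is (Fact 1). For the other, let $S=N'\rtimes_\beta\R$ be SBE to $X_N$, and let $h:N'\cup\{\infty'\}\to N\cup\{\infty\}$ be the boundary map.

For $g\in S$, the map $hgh^{-1}$ is the boundary map of an SBE of $X_N$. By (i), it fixes $\infty$ and is affine on $N$. The only boundary point fixed by $S$ is $\infty'$, so $h(\infty')=\infty$. We may assume that $h(e)=e$. An affine map depends continuously on its values at $e,e^{X_1},\ldots,e^{X_m}$. So $g\mapsto hgh^{-1}$ is a homomorphism of Lie groups from $S$ to the affine group of $N$. It sends $e^{t\beta}$ to $e^{t\beta'}$, for a graded derivation $\beta'$ of $\n$.

Let $Y\in V$ be nonzero. The point $(e,t)\in S$ is a $D$-center of the triple $(e,e^{t\beta}h^{-1}(e^Y),\infty')$, with $D$ independent of $t$. By (\ref{center}), the image of this triple has center $(e,|e^{t\beta'}Y|)$. So Lemma \ref{morse} gives
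$$\log|e^{t\beta'}Y|-\log|e^{t\beta'}Y'|=o(t)\qquad\text{for all nonzero }Y,Y'\in V.$$
Thus all the eigenvalues of $\beta'|_V$ have the same real part $\lambda$.

Taking linear parts and restricting to $V$ gives a Lie algebra homomorphism $\iota:\mathrm{Lie}(N')\to\mathrm{End}(V)$, with $\iota(\beta Y)=[\beta'|_V,\iota(Y)]$. The eigenvalues of $\beta$ are positive, while those of $\ad(\beta'|_V)$ have real part zero. Hence $\iota=0$, and $N'$ acts on $N$ by left translations.

It follows that $h:N'\to N$ is an isomorphism of Lie groups conjugating $\beta$ to $\beta'$. So $\lambda>0$, and $\lambda$ is the only eigenvalue of $\beta'$ on $V$. Then $j\lambda$ is its only eigenvalue on $V_j$. The semisimple part of $\beta'$ therefore generates the dilations of $N$, and $S_\infty$ is isomorphic to $X_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nogroup}]
By (Fact 2), such a group would be hyperbolic with infinite boundary. By Theorem \ref{main}(i), it would fix a point of this boundary. This is impossible for a non-elementary finitely generated hyperbolic group.
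\end{proof}

\section{Proof of Theorem \ref{generic}}

We first reduce the finiteness of $M_k(N)$ to a question of commutative algebra. A prime denotes the derived algebra.

\begin{lemma}\label{finite}
Let $\el=\f/\ii_{(k)}$. If $\el'/\el''$ is finite-dimensional, then so is $M=M_k(N)$.
\end{lemma}
\begin{proof}
Let $\mathfrak r=\ii/\ii_{(k)}\subset\el'$. The Lie algebra $\el'/[\el',\mathfrak r]$ is a central extension of $\n'$, so it is nilpotent. Its abelianization is $\el'/\el''$, so it is finite-dimensional. Hence $M/\n'M=\mathfrak r/[\el',\mathfrak r]$ is finite-dimensional.

Put $P_j=M/(V_j\oplus\cdots\oplus V_s)M$. We have just seen that $P_2$ is finite-dimensional, and $P_{s+1}=M$. Suppose that $P_j$ is finite-dimensional, with $j\geq2$. The action of $V_j$ on $P_{j+1}$ commutes with that of $\n$, and $P_{j+1}/V_jP_{j+1}=P_j$. By the graded Nakayama lemma, $P_{j+1}$ is finitely generated over $\Sym(V_j)$.

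Its fiber at a point $\xi\in V_j^*\otimes\C$ is then a finite-dimensional $\n$-module, on which each $Z\in V_j$ acts as the scalar $\xi(Z)$. Since $Z$ is a sum of commutators, its trace vanishes. So the fiber is zero unless $\xi=0$. A finitely generated module supported at the origin is finite-dimensional, and this completes the induction.
\end{proof}

For $\mathbf a\in(\f_k)^q$, let $\langle\mathbf a\rangle$ be the ideal that it generates, and put $\el=\f/\langle\mathbf a\rangle$. For the group $N$ of Theorem \ref{generic} we have $\ii_{(k)}=\langle\mathbf a\rangle$, because $k\leq s$. When $k=2$, the next lemma is known, with the sharp bound $2m-3$, from the theory of Koszul modules with vanishing resonance \cite{PS}.

\begin{lemma}\label{koszul}
If $q\geq2m-2$, then $\el'/\el''$ is finite-dimensional for generic $\mathbf a$.
\end{lemma}
\begin{proof}
The $\Sym(V)$-module $\mathcal B=\f'/\f''$ is generated by $\f_2$, and $\el'/\el''$ is its quotient by the submodule generated by $\mathbf a$. Let $\xi\in V^*\otimes\C$ be nonzero. Choose a basis $Y_1,\ldots,Y_m$ of $V\otimes\C$ with $\xi(Y_1)=1$ and $\xi(Y_i)=0$ for $i>1$.

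By the Jacobi identity, $[Y_i,Y_j]$ vanishes in the fiber $\mathcal B_\xi$ when $i,j>1$. So $\mathcal B_\xi$ has dimension at most $m-1$, and it is spanned by the images of the elements $(\ad Y_1)^{k-1}Y_i$ of $\f_k\otimes\C$. The complex $q$-tuples that fail to span $\mathcal B_\xi$ therefore form a subvariety of codimension at least $q-(m-1)+1\geq m$.

These subvarieties form an algebraic family parametrized by the line $\C\xi$, which ranges over a projective space of dimension $m-1$. So their union lies in a proper algebraic subset. For $\mathbf a$ outside it, $\el'/\el''$ is supported at the origin.
\end{proof}

It remains to check faithfulness. The module $M$ coincides with $\el$ in degrees $s+1$ and $s+2$, because $[\mathfrak r,\mathfrak r]$ starts in degree $2s+2$. So an element of $V$ that annihilates $M$ belongs to
$$Z(\mathbf a)=\{X\in V:[X,\f_{s+1}]\subset\langle\mathbf a\rangle\}.$$
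Together with Lemmas \ref{finite} and \ref{koszul}, the following lemma proves Theorem \ref{generic}.

\begin{lemma}
If $(q+m-1)\,m^{s+2-k}<\dim\f_{s+2}$, then $Z(\mathbf a)=0$ for generic $\mathbf a\in(\f_k)^q$.
\end{lemma}
\begin{proof}
For each $j$, the dimension of $Z(\mathbf a)$ takes a constant value $z_j$ on a nonempty Zariski open subset of $(\f_k)^j$. Adding a relation can only enlarge $Z$, so $z_j\leq z_{j+1}$.

Suppose that $z_j=z_{j+1}$. Then, for a generic tuple $(a_1,\ldots,a_{2j})$,
$$Z(a_1,\ldots,a_j)=Z(a_1,\ldots,a_{j+1})=Z(a_2,\ldots,a_{j+1})=\cdots=Z(a_{j+1},\ldots,a_{2j}).$$
So $Z(\mathbf a)$ is one fixed subspace for all generic $\mathbf a\in(\f_k)^j$. The construction is equivariant under $\mathrm{GL}(V)$, so this subspace is invariant, and it equals $0$ or $V$.

We have shown that $z_{j+1}>z_j$ whenever $0<z_j<m$. If $z_q>0$, it follows that $z_{q+m-1}=m$. Then some $q+m-1$ elements of $\f_k$ generate an ideal containing $[V,\f_{s+1}]=\f_{s+2}$. But in degree $s+2$ this ideal has dimension at most $(q+m-1)\,m^{s+2-k}$. This contradicts the hypothesis.
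\end{proof}

\begin{remark}
There are also explicit groups satisfying (F). Let $\mathfrak u$ be the algebra of strictly upper triangular $n\times n$ matrices, and let $\n$ be its largest quotient of step $s$, with $s\geq3$ and $n\geq2s+3$. By Serre's presentation, $\f/\ii_{(3)}=\mathfrak u$, so $M_3(N)$ is finite-dimensional. If $\sum x_iE_{i,i+1}$ commutes with every $E_{j,j+s+1}$, then $x_i=0$ for $i\leq n-s-2$ and for $i\geq s+2$, hence for all $i$.
\end{remark}

\section{Proof of Theorem \ref{holder}}

Write $M=M_k(N)$ and $M'=M_k(N')$, and let $\theta'$ be the function of Section 4 for $N'$. The statement is local, so we work on a small connected open set, with $\Theta(x,y)=\theta'(\phi x,\phi y)$. Since $w_*\geq k+1\geq3$, we have $\alpha(k+1)>k$ and $\alpha^2(k+1)>1$.

By Lemma \ref{model}, $\Omega(x,r)\leq Cr^{\alpha(k+1)}$. So $\Theta$ is almost closed. Let $T:M\to M'$ be its holonomy, and let $T':M'\to M$ be the one defined by $\phi^{-1}$. By Lemma \ref{holonomy}(d),
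$$\Theta-T\theta=\Delta\psi+O\big(\varrho(x,y)^{\alpha(k+1)}\big),$$
and there is a similar relation for $\phi^{-1}$. Substituting as in Lemma \ref{invertible}, we see that $(1-T'T)\theta$ is a coboundary up to $O(\varrho(x,y)^{\alpha^2(k+1)})$. So $T'T=1$ by Lemma \ref{holonomy}(a,b). In the same way $TT'=1$.

Put $T_x=\Ad_{\phi x}^{-1}T\Ad_x$, and let $\ell=C_0r^\alpha$ with $C_0$ so large that $\phi B(x,4r)\subset B(\phi x,\ell)$. In the norm $\mu\mapsto|\delta_\ell^{-1}\Ad_{\phi x}^{-1}\mu|$, Lemma \ref{model} gives $\E(x,r)\leq C$. By Lemma \ref{holonomy}(c), the block of $T_x$ from degree $w$ to degree $w'$ is $O(r^{\alpha w'-w})$ as $r\to0$. It vanishes if $w'>w$, because $\alpha w'>w'-1$. The same holds for $T_x^{-1}$. Writing $M_{\leq w}$ for the part of degree at most $w$, we conclude that
$$T\Ad_x(M_{\leq w})=\Ad_{\phi x}(M'_{\leq w})\qquad\text{for every }w.$$

The right-hand side is a complement of $M'_{>w}$. So for $\mu\in M'$ of degree $w$, the vector $\Ad_{\phi x}\mu$ is the unique element of $T\Ad_x(M_{\leq w})$ that is congruent to $\mu$ modulo $M'_{>w}$. It therefore depends smoothly on $x$. Hence $\ad\pi(\phi x)$ is smooth, and by (F) so is $u=\pi\circ\phi$.

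By Lemma \ref{curves}, $\phi$ sends each horizontal segment $t\mapsto xe^{tX}$ to the horizontal lift of its image under $u$. Two nearby points $x,y$ are joined by a bounded number of such segments, of total length at most $C\varrho(x,y)$. So $\phi$ is locally Lipschitz, and by symmetry so is $\phi^{-1}$. By Pansu's theorem \cite{Pan}, $N$ and $N'$ are isomorphic. \qed

\end{document}
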